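\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\plu}{plu}
\DeclareMathOperator{\SC}{SC}

\begin{document}

\title{Metric Distortion Lower Bounds from Balanced Elections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Voters and candidates are points of a hidden metric space, and each voter ranks the candidates from nearest to farthest. A randomized mechanism sees only these rankings and tries to pick a candidate who is close to the voters on average. How well can it do? Charikar and Ramakrishnan showed that with $m\ge3$ candidates its worst-case approximation ratio, or \emph{distortion}, must exceed $2$. Their bounds, about $2.0261$ for $m=3$, $2.0496$ for $m=4$, and $2.1126$ as $m\to\infty$, are still the best known.

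We give a short proof of the same bounds. The original argument fixes an election, inverts its $m\times m$ comparisons matrix to obtain weights on the candidates, and then works out when these weights are nonnegative. We fix positive weights first and grow an election to fit them, one candidate at a time. Each step solves one linear equation in one unknown.
\end{abstract}

\section{Introduction}

In the metric distortion problem, introduced in \cite{ABP15}, a set $V$ of $n$ voters and a set $C$ of $m$ candidates share a metric space with distance $d$. The \emph{social cost} of a candidate $j$ is
\[
\SC(j,d)=\frac1n\sum_{v\in V}d(j,v).
\]
A mechanism is told how each voter orders the candidates by distance, and must pick a candidate, possibly at random. Its \emph{distortion} is the worst-case ratio between the expected social cost of its pick and the least social cost of any candidate.

Two candidates and two voters who disagree already force distortion $3$ on deterministic mechanisms and $2$ on randomized ones \cite{ABP15,AP17}. The first bound is tight \cite{GHS20,KK22}, and \cite{GKM17} conjectured that the second is too. Two independent works refuted this. Pulyassary and Swamy \cite{PS21} solved a linear program for a seven-candidate election and obtained a lower bound of about $2.063$. Charikar and Ramakrishnan \cite{CR22} gave a bound above $2$ for every $m\geq3$, tending to about $2.1126$, with a matching upper bound for $m=3$.

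Later progress has been on upper bounds, which fell to $2.753$ \cite{CRWW24}, then to $2.5$ \cite{Fra26,Ye26}, and recently to $2.1441$ \cite{Sha26} and $2.1248$ \cite{CFH26}. The lower bound has not moved, and we know of no proof of it other than the original one.

\subsection{Our contributions and technical overview}

Let $2+\gamma_m$ be the infimum of the distortions of randomized mechanisms on $m$ candidates. We give a short, self-contained proof of the main theorem of \cite{CR22}.

\begin{theorem}\label{thm:main}
For every $m\ge3$ we have $\gamma_m>0$. Moreover,
\[
\gamma_3>0.026128,\qquad \gamma_4>0.049572,\qquad \lim_{m\to\infty}\gamma_m>0.112635.
\]
\end{theorem}

In \cite{CR22} these constants are printed to five places, as $0.02613$, $0.04957$ and $0.11264$. The first and last are rounded up, so neither that paper nor this one proves those two decimals as literal lower bounds. Nothing is lost in our argument: Section~\ref{sec:dis} shows that it yields exactly the unrounded bound of \cite{CR22}, for every $m$ and every choice of their parameters.

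Give each candidate a positive weight, and call the election \emph{balanced} if the average weight that voters rank above a candidate is the same for all candidates. A balanced election gives a distortion lower bound by one averaging step (Section~\ref{sec:reframing}). Our main observation is that balance is easy to maintain. Add a new candidate, ranked first by some voters and last by the others. Every old candidate is affected equally, so only one equation is needed to restore balance, and it determines how many voters should rank the newcomer first (Section~\ref{sec:LBs}). It then remains to substitute three lists of weights.

The metrics we use are the $(0,1,2,3)$-metrics of \cite{CR22}, and our elections have the same pairwise comparisons and first-place shares as theirs. Averaging over metrics is the easy direction of Yao's principle \cite{Yao77}, and both \cite{CR22} and \cite{PS21} use it in the form of linear programming duality. Rankings built by top-or-bottom insertions are known as caterpillar group-separable (see \cite{FKO22}). Our contribution is to construct the election from its weights. This removes the $m\times m$ matrix inverse, the sign analysis of its column sums, and the separate step of realizing the matrix by rankings. We also give the metrics by coordinates in $\ell_\infty$, in the spirit of Fr\'echet's embedding, so there is no triangle inequality to verify.

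\section{Preliminaries and notation}

\textbf{Elections.} An election assigns to each voter $v$ a strict ranking $\succ_v$ of $C=\{1,\dots,m\}$. Following \cite{CR22}, $s_{i\succ j}$ is the proportion of voters who prefer $i$ to $j$ (so $s_{i\succ i}=0$), and $\plu(i)$ is the proportion who rank $i$ first.

\medskip\noindent
\textbf{Metric spaces.} As in \cite{CR22}, several voters or candidates may share a point, and $d$ is \emph{consistent} with the election if $i\succ_v j$ implies $d(i,v)\le d(j,v)$. A mechanism maps each election to a probability vector $p$ on $C$. It \emph{guarantees distortion $D$} if $\sum_jp_j\SC(j,d)\le D\min_i\SC(i,d)$ for every election and every consistent $d$.

\section{Reframing the problem}\label{sec:reframing}

We first reduce the task to finding elections of the following kind.

\begin{definition}
Given an election and positive weights $w_1,\dots,w_m$, the \emph{load} of candidate $j$ is $\sum_i w_is_{i\succ j}$, the total weight ranked above $j$ by the average voter. The election is \emph{balanced at level $\mu$} if every candidate has load $\mu$.
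\end{definition}

\begin{lemma}\label{lem:avg}
If some election on $m\geq2$ candidates is balanced at level $\mu$, then any mechanism on $m$ candidates that guarantees distortion $D$ has
\[
D\ \ge\ 1+\frac{2\mu}{\sum_i w_i\,(1-\plu(i))}.
\]
\end{lemma}

\begin{proof}
Work in $\mathbb R^m$ with the $\ell_\infty$ norm, and put each candidate $j$ at $2e_j$, where $e_j$ is the $j$th unit vector. For each candidate $i$, define a metric $d_i$ by placing the voters as follows.
\begin{itemize}
\item A voter who ranks $i$ first goes to $2e_i$. She is at distance $0$ from $i$ and $2$ from the other candidates.
\item Any other voter $v$ goes to the point whose $j$th coordinate is $-1$ if $i\succ_v j$ and $+1$ otherwise. She is at distance $3$ from the candidates she ranks below $i$, and $1$ from the rest.
\end{itemize}
These distances are consistent with the election, and they give
\[
\SC(i,d_i)=1-\plu(i),\qquad \SC(j,d_i)=\SC(i,d_i)+2s_{i\succ j}.
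\]
The mechanism's output $p$ depends only on the election, so for every $i$,
\[
2\sum_jp_js_{i\succ j}\ \le\ (D-1)(1-\plu(i)).
\]
Multiply by $w_i$ and sum over $i$. Since every load is $\mu$, the left side becomes $2\sum_jp_j\mu=2\mu$.
\end{proof}

For example, let five voters rank $(1,3,2)$, four rank $(2,3,1)$, and one rank $(3,2,1)$. With weights $(13,15,10)$ every load is $12.5$, so $D\ge1+25/24.5=2+\frac1{49}$. This already rules out distortion $2$.

\section{Lower bounds}\label{sec:LBs}

To reach the constants of Theorem~\ref{thm:main}, we build balanced elections with prescribed weights.

\begin{lemma}\label{lem:insert}
Take an election of total weight $W$ that is balanced at level $\mu$. Add a candidate of weight $w>0$, ranked first by a set of voters of proportion
\[
a=\frac{W-\mu}{W+w}
\]
and last by all other voters. The new election is balanced at level $(1-a)W$.
\end{lemma}

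\begin{proof}
The new candidate has load $(1-a)W$, and each old candidate has load $\mu+aw$. These are equal by the choice of $a$.
\end{proof}

We apply the lemma repeatedly, starting from candidate $m$ alone. Given positive rational weights $w_1,\dots,w_m$, write $W_i=w_i+\dots+w_m$. Set $a_m=1$ and $\mu_m=0$, and for $i=m-1,\dots,1$ set
\begin{equation}\label{eq:rec}
a_i=\frac{W_{i+1}-\mu_{i+1}}{W_i},\qquad \mu_i=(1-a_i)W_{i+1}.
\end{equation}
By downward induction, $0\le\mu_i<W_i$ and $0<a_i\le1$. Lemma~\ref{lem:insert} lets us choose \emph{which} voters rank each newcomer first, and we use this freedom to give all first places to candidates $1,2,3$.

\begin{proposition}\label{prop:bound}
If $m\geq 3$ and $a_1+a_2\le1\le a_1+a_2+a_3$, then
\[
\gamma_m\ \ge\ \frac{2\mu_1}{Z}-1,\qquad\text{where}\quad Z=W_1-a_1w_1-a_2w_2-(1-a_1-a_2)w_3.
\]
\end{proposition}

\begin{proof}
Let the number of voters be a common denominator of the $a_i$. Choose sets $A_i\subseteq V$ of proportions $a_i$ such that $A_1$ and $A_2$ are disjoint and $A_1\cup A_2\cup A_3=V$; the hypothesis allows this. Start with candidate $m$, which alone is balanced at level $0$. For $i=m-1,\dots,1$, insert candidate $i$ at the top for the voters in $A_i$ and at the bottom for the others. By Lemma~\ref{lem:insert}, the final election is balanced at level $\mu_1$.

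The first choice of voter $v$ is the least $i$ with $v\in A_i$. Hence candidates $1,2,3$ have first-place shares $a_1$, $a_2$, $1-a_1-a_2$, and $\sum_iw_i(1-\plu(i))=Z$. Now apply Lemma~\ref{lem:avg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Table~\ref{tb} evaluates \eqref{eq:rec} exactly for three choices of weights. In each column $a_1,a_2\in(\frac13,\frac12)$ and $a_3>\frac13$, so the hypothesis of Proposition~\ref{prop:bound} holds with strict inequalities. The first two columns give the bounds on $\gamma_3$ and $\gamma_4$.

For the third column, let $k=m-3$ and give each of the candidates $4,\dots,m$ weight $w=104/k$. Inserting candidates of equal weight always uses $a=\frac12$: if $r$ of them are balanced at level $(r-1)w/2$, the next insertion has $a=\frac12$ and level $rw/2$. So $W_4=104$ and $\mu_4=52(1-1/k)$, which tends to $52$. The last three steps of \eqref{eq:rec} are continuous in $\mu_4$, so the third column gives $\gamma_m>0.112635$ for all large $m$.

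Finally, $\gamma_m\le\gamma_{m+1}$. Indeed, a mechanism for $m+1$ candidates gives one for $m$ with the same guarantee: add a copy of candidate $m$, at the same point and immediately below it in every ranking, and return $m$ whenever the copy is chosen. Thus $\gamma_m\ge\gamma_3>0$ for all $m\ge3$, and the limit exists and exceeds $0.112635$.
\end{proof}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{c|c|c|c}
 & $m=3$ & $m=4$ & $m\to\infty$\\ \hline
$w_1,\ w_2,\ w_3$ & $145,\ 140,\ 103$ & $51,\ 49,\ 35$ & $47,\ 45,\ 27$\\
$W_4,\ \mu_4$ & -- & $20,\ 0$ & $104,\ 52$\\ \hline
$a_3,\ \mu_3$ & $1,\ 0$ & $\frac4{11},\ \frac{140}{11}$ & $\frac{52}{131},\ \frac{8216}{131}$\\
$a_2,\ \mu_2$ & $\frac{103}{243},\ \frac{14420}{243}$ & $\frac{465}{1144},\ \frac{3395}{104}$ & $\frac{8945}{23056},\ \frac{14111}{176}$\\
$a_1,\ \mu_1$ & $\frac{44629}{94284},\ \frac{49655}{388}$ & $\frac{7421}{16120},\ \frac{8699}{155}$ & $\frac{16865}{39248},\ \frac{22383}{223}$\\ \hline
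$2\mu_1/Z-1$ & $\frac{307238}{11758927}>0.026128$ & $\frac{470029}{9481627}>0.049572$ & $\frac{52242389}{463820059}>0.112635$
\end{tabular}
\caption{Three runs of the recurrence \eqref{eq:rec}.}\label{tb}
\end{table}

\section{Discussion}\label{sec:dis}

The proof is now complete. We close by checking that Proposition~\ref{prop:bound} contains every bound of \cite[Section~4]{CR22}, including those for intermediate $m$.

The elections there depend on parameters $a,b,c$. Their comparisons matrix $M=(s_{i\succ j})$ has $s_{i\succ j}=a_i$ for $i<j$, where $a_1,\dots,a_{m-1}$ are the first $m-1$ terms of $a,b,c,\frac12,\frac12,\dots$, and their first-place shares are $a,b,1-a-b,0,\dots,0$. The parameters are restricted so that $w^\top=\mathbf 1^\top M^{-1}$ is positive, and the resulting bound is $1+2/\beta$ with $\beta=\sum_iw_i(1-\plu(i))$.

The identity $w^\top M=\mathbf 1^\top$ says that this election is balanced at level $1$. Deleting candidates $1,\dots,i-1$ lowers all remaining loads equally, so candidates $i,\dots,m$ are balanced at some level $\mu_i$. Comparing the loads of $i$ and $i+1$ gives $\mu_i=(1-a_i)W_{i+1}=\mu_{i+1}+a_iw_i$, which is \eqref{eq:rec}. So for rational $a,b,c$, Proposition~\ref{prop:bound} with these weights gives distortion at least $1+2/\beta$ exactly, and irrational parameters follow by continuity.

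We found the weights in Table~\ref{tb} by rescaling and rounding the vectors $w$ for the optimal parameters listed in \cite[Table~1]{CR22}. At those parameters the unrounded bounds are $2.026128\ldots$, $2.049573\ldots$ and $2.112635\ldots$, which explains the decimals in Theorem~\ref{thm:main}.\footnote{A reader recomputing these values should use $\beta=\sum_iw_i(1-\plu(i))$, as the table of \cite{CR22} does. In the version we consulted, the expanded formula for $\beta$ omits the contribution of candidates $4,\dots,m$.} Appendix~\ref{app} confirms that for $m=3$ no other parameters reach the rounded value. Whether these bounds are optimal for $m\ge4$, as conjectured in \cite{CR22}, remains open.

\appendix
\section{The constant for three candidates}\label{app}

This appendix is not needed for Theorem~\ref{thm:main}. It shows that the figure $2.02613$ in \cite{CR22} must be read as rounded. For $m=3$, their quantity $\beta$ satisfies
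\[
a(1-a)\beta=(1+a)b^2-(1+a-a^2)b+1-a+a^2 .
\]
Let $\beta_0=1.9490725$. Minimizing the right side over $b$ gives, for $0<a<1$,
\[
4a(1-a^2)(\beta-\beta_0)\ \ge\ f(a):=3-9.79629\,a+a^2+13.79629\,a^3-a^4.
\]
On $[0,1]$ we have $f''\ge2$. At $a_0=0.47336$ we have $f(a_0)>2\cdot10^{-6}$ and $|f'(a_0)|<2\cdot10^{-4}$. Therefore $f\ge f(a_0)-f'(a_0)^2/4>0$ on $[0,1]$, and every choice of $a,b$ has
\[
1+2/\beta<1+2/\beta_0<2.02613.
\]
By \cite[Section~5]{CR22}, the optimal distortion for three candidates equals the best bound in this family. Given that result, $0.026128<\gamma_3<0.02613$.

\end{document}
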